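\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Bp}{\mathbf{B}^+}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}
\title{A uniform $p$-adic Manin--Mumford theorem for $F$-isocrystals on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a uniform theorem of Manin--Mumford type for the periods of an arbitrary $F$-isocrystal on a family of formal or rigid analytic curves. The number of points at which the periods land in a subvariety of codimension two is bounded as the subvariety moves in a linear system over $\mathbb{C}_p$ and the curve moves among the fibres of bounded ramification. No restriction is placed on the points that are counted. We deduce uniform bounds for Chabauty--Kim loci over $\mathbb{C}_p$ in every depth, and for torsion specializations in families of $p$-divisible formal groups.
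\end{abstract}
\maketitle

\section{Introduction}
By a theorem of M. Raynaud \cite{Ray}, a curve of genus at least two contains only finitely many torsion points of its Jacobian. Over a $p$-adic field, R. Coleman \cite{Col} identified these points with the common zeros of the integrals of the holomorphic differentials. The Manin--Mumford Conjecture for curves therefore says that certain $p$-adic transcendental functions have few zeros in common. V. Serban \cite{Ser} and L. Berger \cite{Ber} showed that this persists for logarithms of $p$-divisible formal groups, which need not come from algebraic groups.

All of these functions are periods of $F$-isocrystals. So are iterated integrals, and so are logarithms of formal groups that vary in a family. One may ask how many zeros two coprime polynomials in such periods can share. This is a $p$-adic counterpart of H. Shapiro's problem on exponential polynomials \cite{Sha}. We show that the number of common zeros is bounded \emph{uniformly}, both in the coefficients of the polynomials and in the curve.

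Let $k=\overline{\mathbb{F}}_p$, $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$. Let $C$ be any complete algebraically closed extension of $K$, for instance $\mathbb{C}_p$, with valuation normalized by $v(p)=1$. A \emph{family of curves} is a morphism $X=\Spf A\to S=\Spf R$ of one of two kinds:
\begin{enumerate}
\item[(a)] $R=W[[s_1,\dots,s_l]]$ and $A=R[[z]]$;
\item[(b)] $R$ is the $p$-adic completion of an \'etale $W[s_1,\dots,s_l]$-algebra, $A$ is the $p$-adic completion of an \'etale $R[z]$-algebra, and $\Spec A/p\to\Spec R/p$ has geometrically integral fibres.
\end{enumerate}
Let $\varphi$ be the lift of Frobenius which raises the coordinates to the $p$-th power. We write $g$ for the $p$-adic order of a function and $\partial^{[\alpha]}=\partial^\alpha/\alpha!$.

Let $M$ be a convergent $F$-isocrystal on $X$, free of rank $r$ over $A[1/p]$, with a chosen basis. Its horizontal sections satisfy
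\begin{equation}\label{eq:taylor}
\partial^{[\alpha]}y=G_\alpha y,\qquad G_\alpha\in M_r(A[1/p]),\qquad g(G_\alpha)\geq -o(|\alpha|),
\end{equation}
and converge on open residue polydiscs. A horizontal section on a residue polydisc is \emph{special} if it is defined over $K$ and fixed by Frobenius. In coordinates the last condition reads $\varphi(y)=By$, for a matrix $B\in\mathrm{GL}_r(A[1/p])$.

Fix a subring $A_0\subset A[1/p]$ which is stable under $\partial_z$ and contains the entries of the matrix $G$ with $\partial_zy=Gy$. One may always take $A_0=A[1/p]$; in geometric situations one takes the algebraic functions. Fix also $F_1,\dots,F_P\in A_0[Y_1,\dots,Y_r]$.

Let $E\subset C$ be finite over $K$ and let $s\in S(\calO_E)$. The choice of one special section for each residue disc of the fibre $X_s$ gives a \emph{special map} $y:X_s(\calO_C)\to C^r$. Let $h(x)$ be the transcendence degree of the coordinates of $y$, as functions on the residue disc of $x$ in $X_s$, over the field generated by $E$ and $A_0$. Given a closed subvariety $Z\subset X_s\times\mathbb{A}^r$ over $C$, call $x\in X_s(\calO_C)$ \emph{unlikely} if
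$$y(x)\in Z_x\quad\text{and}\quad \dim Z_x\leq h(x)-2.$$

\begin{theorem}\label{thm:main}
For every $e\geq1$ there is an integer $N$ with the following property. Let $s\in S(\calO_E)$ with $[E:K]\leq e$, let $y$ be a special map on $X_s$, and let $Z$ be cut out by any collection of $C$-linear combinations of $F_1,\dots,F_P$. Then $X_s(\calO_C)$ contains at most $N$ unlikely points.
\end{theorem}

The first application concerns iterated integrals. Let $\mathcal{C}$ be the complement of an \'etale divisor of degree $m\geq0$ in a smooth proper curve of genus $\mathsf{g}$ over $\calO_E$, with $2\mathsf{g}+m\geq 3$, and fix a base point in $\mathcal{C}(\calO_E)$. Let $U$ be the quotient of depth $n$ of its unipotent de Rham fundamental group. Coleman integration defines M. Kim's unipotent Albanese map $j_n:\mathcal{C}(\calO_C)\to (U/\Fil^0)(C)$, see \cite{Kim}. The degree of a subvariety of $U/\Fil^0$ will mean the sum of the degrees of the components of its preimage in $U\cong\Lie U$.

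\begin{corollary}\label{cor:kim}
There is an integer $N=N(p,e,\mathsf{g},m,n,d)$ such that, for every such curve with $[E:K]\leq e$ and every subvariety $Z\subset (U/\Fil^0)_C$ of codimension at least two and degree at most $d$,
$$\#\{x\in\mathcal{C}(\calO_C)\mid j_n(x)\in Z\}\leq N.$$
\end{corollary}

For example, take two coprime polynomials of degree at most $d$ over $\mathbb{C}_p$ in $\log z,\mathrm{Li}_1(z),\dots,\mathrm{Li}_n(z)$. The number of their common zeros on $|z|=|z-1|=1$ is bounded in terms of $p$, $n$ and $d$.

When $n=1$, $m=0$ and $Z=\{0\}$, the corollary counts torsion points. In that case more is known: there are explicit $p$-adic bounds due to A. Buium \cite{Bui}, and L. K\"uhne \cite{Kuh} proved a bound depending only on the genus. The Chabauty bounds for rational points in \cite{KRZ,Bet} count points over one fixed local field. There a single equation suffices, whereas over $\mathbb{C}_p$ a single Coleman function may have infinitely many zeros. We refer to \cite{Dog} for further $p$-adic approaches to unlikely intersections.

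The second application returns to the setting of \cite{Ber,Ser}, with a formal group that is now allowed to move with the point, as in the work of D. Masser and U. Zannier \cite{MZ} on elliptic schemes.

\begin{corollary}\label{cor:formal}
Let $\calF=\calF_1\times\dots\times\calF_a$ be a product of $p$-divisible formal Lie groups over $A=W[[s_1,\dots,s_l,z]]$ whose fibres over $k$ are simple up to isogeny, and assume $\dim\calF\geq2$. Let $Q\in\calF(A)$. Suppose that, after reduction to $k[[z]]$, no nonzero homomorphism from $\calF$ to one of the $\calF_i$ kills $Q$. Then for $s\in\mathfrak{m}_E^l$ the number of $x\in\mathfrak{m}_C$ for which $Q(s,x)$ is torsion is bounded in terms of $\calF$, $Q$ and $[E:K]$.
\end{corollary}

There are no translations in the setting of Theorem \ref{thm:main}, so the Galois argument of \cite{Ser} is not available. We eliminate the coefficients of $Z$ by passing to a high fibre power, a device familiar from \cite{CHM}. We then construct an auxiliary function which vanishes to high order at tuples of unlikely points, following S. Stepanov \cite{Ste}. The contradiction comes from a multiplicity estimate which is linear in the degree (Proposition \ref{prop:mult}). Its proof uses the period rings of L. Fargues and J.-M. Fontaine \cite{FF}. The estimate requires no genericity of the parameter $s$, and this is what makes the bound uniform in the curve.

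\section{Sequences of finite type}\label{sec:seq}
Fix an integer $J\geq1$ and a sequence $s_n\in S(\calO_{E_n})$ with $[E_n:K]=e$. Let $s_n^\circ\in S(W)$ be the point with the same reduction and with Teichm\"uller coordinates, and let $X_n$ be the fibre over $s_n^\circ$. Taylor expansion along $S$ identifies $X_{s_n}$ with $X_n\otimes\calO_{E_n}$, compatibly with $z$. We identify their $\calO_C$-points accordingly.

Let $A^J$ be the ring of functions on the $J$-th fibre power of $X$ over $S$, with relative coordinates $z_1,\dots,z_J$. Let $A_n$ be its fibre at $s_n^\circ$, so that $X_n^J=\Spf A_n$. Since $A_n/p$ is a domain, $g$ is a valuation on $A_n$. The map $\varphi$ acts on $A_n$ and preserves $g$.

From now on $Y$ denotes $\rho=Jr$ variables, one block for each factor, and $\mathbf y$ denotes a $J$-tuple of special sections. We let the derivations and $\varphi$ act on $A^J[1/p][Y]$ through the connection and the matrix $B$. These operators do not increase the degree in $Y$, and they commute with the substitution $Y=\mathbf y$.

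Call a sequence $f_n\in A_n[1/p]$ \emph{of finite type} if there are $f\in A^J\langle T_1,\dots,T_b\rangle[1/p]$ and $c_n\in W^b$ such that $f_n=f(s_n^\circ,c_n)$ for all $n$. Such sequences form a ring. It is stable under $\varphi$, because $\varphi(f_n)=(\varphi f)(s_n^\circ,\sigma c_n)$, where $\varphi$ fixes the $T_i$.

\begin{lemma}\label{lem:norm}
Let $F\in A^J[1/p][Y]$ have degree at most $d$. There are polynomials $\widetilde F_n\in A_n[1/p][Y]$ of degree at most $ed$, whose coefficients are sequences of finite type, such that for every $\mathbf y$
$$\widetilde F_n(\mathbf y|_{s_n^\circ})=\mathrm{N}_{E_n/K}\big(F(\mathbf y)|_{s_n}\big).$$
\end{lemma}
\begin{proof}
Let $\eta\in\mathfrak{m}_{E_n}^l$ be the difference of the coordinates of $s_n$ and $s_n^\circ$. By Taylor's formula we may take for $\widetilde F_n$ the norm of $\sum_\alpha\eta^\alpha(\partial_s^{[\alpha]}F)|_{s_n^\circ}$.

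Choose a $W$-basis of $\calO_{E_n}$. Let $c_i$ and $c_i'$ be the matrices of multiplication by $\eta_i$ and $\eta_i^e/p$; both are integral. Multiplication by $\eta_i^{ae+b}$, with $0\leq b<e$, has matrix $p^a(c_i')^ac_i^b$. Since $g(\partial_s^{[\alpha]}F)\geq-o(|\alpha|)$, the matrix of multiplication by our series still converges when the entries of the $c_i,c_i'$ are replaced by variables $T$. Its determinant is the norm.
\end{proof}

Call $\Sigma\subset X_n(\calO_C)$ \emph{$\delta$-separated} if $v(z(x)-z(x'))<\delta$ whenever $x\neq x'$ are points of $\Sigma$ in the same residue disc. One always has $v(f_n(x))\geq g(f_n)$. On a large separated grid, equality is nearly attained.

\begin{lemma}\label{lem:grid}
Let $(f_n)$ be of finite type. There is an integer $b$ such that, if $f_n\neq0$ and $\Sigma\subset X_n(\calO_C)$ is a $\delta$-separated set of at least $b$ points, then some $x\in\Sigma^J$ satisfies $v(f_n(x))\leq g(f_n)+b\delta$.
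\end{lemma}
\begin{proof}
We may assume that $f_n$ comes from $f\in A^J\langle T\rangle$. Put $f_n'=p^{-g(f_n)}f_n$. The ring $A^J\langle T\rangle$ is Noetherian, so the ideal generated by all the $\partial_z^{[\alpha]}f$ is generated by those with $|\alpha|\leq b_0$, for some $b_0\geq1$. Hence the expansion of $f_n'$ at any $W$-point has a unit coefficient in some multidegree $\alpha$ with $|\alpha|\leq b_0$.

Suppose that $\Sigma$ has more than $b_0$ points in one residue disc. Using them as nodes, form the divided difference of $f_n'$ of order $\alpha$. It is congruent to that coefficient modulo $\mathfrak{m}_C$, so it is a unit. It is also a sum of values $f_n'(x)$ with $x\in\Sigma^J$, each divided by a product of $|\alpha|$ differences of nodes. One of these values therefore has valuation at most $b_0\delta$.

Otherwise, taking $b>b_0$, we are in case (b) and $\Sigma$ meets at least $b/b_0$ residue discs. A smooth algebra with geometrically integral fibres is a projective module \cite[I, 3.3.1]{RG}. Thus $A$ is a direct summand of the $p$-adic completion of a free $R$-module. Let $a_\beta\in R\langle T\rangle$ be the coordinates of $f$ in the $J$-th completed tensor power of that module, and let $I$ be the ideal they generate. Since $a_\beta\to0$, the Artin--Rees lemma gives $a_\beta\in pI$ for all but finitely many $\beta$.

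It follows that the reduction of $f_n'$ lies in $H_n^{\otimes J}$, where $H_n$ is the space of functions on the special fibre of $X_n$ spanned by a fixed finite subset of $A$. The finite fibres of a morphism of $k$-schemes of finite type have bounded cardinality, so the number of zeros of a nonzero element of $H_n$ is bounded independently of $n$. For $b$ large, restriction to the reduction of $\Sigma$ is therefore injective on $H_n$. Restriction to the reduction of $\Sigma^J$ is then injective on $H_n^{\otimes J}$, and some $f_n'(x)$ is a unit.
\end{proof}

Fix a nonprincipal ultrafilter on $\mathbb{N}$. Limits in $n$ and the words ``almost all'' refer to it, and a sequence is \emph{null} if almost all of its terms vanish. Let $\calR$ be a countable $\varphi$-stable ring of sequences of finite type which contains $1/p$, the $z_j$, and the entries of $B^{\pm1}$ on each factor. A sequence $x_n\in X_n^J(\calO_C)$ is \emph{generic} for $\calR$ if
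\begin{equation}\label{eq:generic}
\lim\big(v(f_n(x_n))-g(f_n)\big)=0\quad\text{for every non-null }f\in\calR.
\end{equation}

\section{A multiplicity estimate}\label{sec:mult}
We recall some facts from \cite[Chapters 1--2]{FF}. Let $A_{\inf}=W(\calO_{\mathbb{C}_p^\flat})$. For $t>0$ the formula
$$w_t\Big(\sum p^i[a_i]\Big)=\min_i\,\big(i+t\,v(a_i)\big)$$
defines a valuation on $A_{\inf}[1/p]$. Let $\Bp$ be the completion with respect to all the $w_t$. They extend to valuations on $\Bp$, finite on nonzero elements, and $w_t(f)$ increases with $t$. One has $w_t(\varphi f)=w_{pt}(f)$. The kernel of $\theta:\Bp\to\mathbb{C}_p$ is generated by $\xi=p-[p^\flat]$, and $w_t(\xi)=\min(1,t)$. Writing $w=w_{1/p}$, we obtain for every integer $\kappa\geq0$
\begin{equation}\label{eq:gain}
w(\varphi f)\geq w(f)+\kappa/2\qquad\text{for }f\in\xi^\kappa\Bp.
\end{equation}

\begin{lemma}\label{lem:lift}
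Let $D$ be a residue polydisc of $X_n^J$ and let $\calO(D)$ be its ring of analytic functions over $K$. Let $x\in D(\overline K)$ have all $z_j(x)\neq0$, and let $0\neq f\in\calO(D)$ vanish to order $\kappa$ at $x$. There is a $\varphi$-equivariant homomorphism $\gamma:\calO(D)\to\Bp$ such that $\theta\circ\gamma$ is evaluation at $x$, $\gamma(A_n)\subset A_{\inf}$, and $0\neq\gamma(f)\in\xi^\kappa\Bp$.
\end{lemma}
\begin{proof}
The functions $u_j=z_j-[\tau_j]$, for suitable $\tau_j\in k$, are coordinates on $D$. Choose compatible systems $z_j^\flat$ of $p$-power roots of the $z_j(x)$ and put $\gamma(u_j)=[z_j^\flat]-[\tau_j]$. These elements have $w_t>0$ for all $t$, so $\gamma$ extends to $\calO(D)$. All the properties except the last are clear.

Let $\mathfrak{m}\subset K[z_1,\dots,z_J]$ be the maximal ideal of $x$, and let $P_j(z_j)$ be the minimal polynomial of $z_j(x)$. The $P_j$ form a basis of $\mathfrak{m}/\mathfrak{m}^2$. Weierstrass division by the $P_j^{\kappa+1}$ gives
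$$f\equiv\sum_{|\alpha|=\kappa}c_\alpha P^\alpha\pmod{\mathfrak{m}^{\kappa+1}\calO(D)},$$
where the $c_\alpha$ are polynomials that do not all vanish at $x$. Since $\gamma(\mathfrak{m})\subset\xi\Bp$, we get $\gamma(f)\in\xi^\kappa\Bp$ and
$$\theta(\gamma(f)/\xi^\kappa)=\sum c_\alpha(x)\lambda^\alpha,\qquad\lambda_j=\theta(\gamma(P_j)/\xi).$$
Let $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$. Replacing $z_j^\flat$ by $z_j^\flat\epsilon^{a_j}$ adds to $\lambda_j$ the product of $a_j$ and the nonzero number $z_j(x)P_j'(z_j(x))\,\theta(([\epsilon]-1)/\xi)$. For a suitable $a\in\mathbb{Z}^J$ the sum is therefore nonzero.
\end{proof}

We also use the theory of slopes for finite-dimensional difference modules over a complete valued field with an isometric endomorphism \cite[Chapter 14]{Ked}. The slopes of a cyclic module are read off from the Newton polygon of its twisted polynomial. Slopes add under tensor products and are inherited by subquotients. Their sum is the valuation of the determinant of $\varphi$ in any basis. Fix an integer $c\geq1$ with $g(B^{\pm1})\geq-c$.

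\begin{prop}\label{prop:mult}
Let $(x_n)$ be generic for $\calR$, and let $\mathbf y_n$ be a tuple of special sections, restricted to the residue polydisc of $x_n$ in $X_n^J$. Let $F\in\calR[Y]$ have degree at most $d$. Suppose that for almost all $n$ the function $F_n(\mathbf y_n)$ is nonzero and vanishes to order at least $\kappa$ at $x_n$. Then $\kappa\leq2^{\rho+3}cd$.
\end{prop}
\begin{proof}
\emph{Step 1: passage to $\Bp$.} We may assume that the $x_n$ are defined over $\overline K$. Indeed, $\calR$ is countable, so \eqref{eq:generic} is ensured by imposing, for each $n$, finitely many inequalities $v(f_n(x))\leq g(f_n)+\varepsilon_n$ satisfied by $x_n$, where the $\varepsilon_n$ are rational and tend to $0$. These inequalities and the vanishing conditions define a $K$-affinoid in a closed polydisc containing $x_n$. It has a $C$-point, hence a $\overline K$-point.

For almost all $n$ we have $z_j(x_n)\neq0$, and we choose $\gamma_n$ as in Lemma \ref{lem:lift} for $f=F_n(\mathbf y_n)$. Let $\calL$ be the fraction field of $\calR$ modulo null sequences. For $H\in\calL[Y]$, the quantity $\nu_n(H)=w(\gamma_n(H_n(\mathbf y_n)))$ is defined for almost all $n$.

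If $a\in A_n$ and $v(a(x_n))<1$, then the reduction of $\gamma_n(a)$ modulo $p$ has valuation $v(a(x_n))$, so $0\leq w(\gamma_n(a))\leq v(a(x_n))$. Thus \eqref{eq:generic} and \eqref{eq:gain} give
\begin{equation}\label{eq:nu}
\nu_n(a)=g(a_n)+o(1),\qquad\nu_n(\varphi H)\geq\nu_n(H)-o(1),\qquad\nu_n(\varphi F)\geq\nu_n(F)+\kappa/2
\end{equation}
for $a\in\calL^\times$ and $H\in\calL[Y]$. For the second relation, clear denominators and use the first.

\emph{Step 2: the module generated by $F$.} Let $\calO\subset\calL$ be the valuation ring of those $a$ with $\lim g(a_n)>-\infty$. Its residue field carries the discrete valuation $g(a)=\lim g(a_n)$ and the isometric endomorphism $\varphi$. Let $\calE$ be the completion of this residue field.

Write $\varphi^mF=\sum_{i<m}a_i\varphi^iF$ with $a_i\in\calL$ and $m$ minimal. For almost all $n$, the polynomials $F_n,\dots,\varphi^{m-1}F_n$ form a basis of a $\varphi$-submodule of the polynomials of degree at most $d$ over the completion of $\Frac A_n$. The slopes of that submodule lie in $[-cd,cd]$. Hence so do the slopes of the Newton polygon of $T^m-\sum a_{i,n}T^i$. It follows that $a_i\in\calO$, and that the image of the polynomial over $\calE$ satisfies the same bound on its slopes. Consequently $L=\bigoplus_{i<m}\calO\varphi^iF$ is stable under $\varphi$, and the slopes of $L\otimes_\calO\calE$ lie in $[-cd,cd]$.

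\emph{Step 3: norms on its powers.} Let $L^j\subset\calL[Y]$ be the $\calO$-module generated by products of $j$ elements of $L$. It is finitely generated and torsion-free, hence free, of rank at most $(jd+1)^\rho$. For $H\in L^j$ put
$$\omega_j(H)=\lim\big(\nu_n(H)-j\nu_n(F)\big).$$
By \eqref{eq:nu}, this is nonnegative on products of the $\varphi^iF$, and it induces a seminorm on $L^j\otimes_\calO\calE$, written additively, with $\omega_j(\varphi H)\geq\omega_j(H)$.

Let $V_j$ be the quotient of $L^j\otimes_\calO\calE$ by the $\varphi$-stable subspace on which $\omega_j=\infty$, and put $q_j=\dim V_j$. Since $\omega_j(F^j)=0$, we have $1\leq q_j\leq(jd+1)^\rho$. Letting $j$ run through the powers of $2$, we find $j$ with
\begin{equation}\label{eq:double}
q_{2j}\leq2^{\rho+1}q_j.
\end{equation}

\emph{Step 4: the determinant.} Multiplication by $F^j$ embeds $V_j$ isometrically in $V_{2j}$. By \eqref{eq:nu}, every $H$ in the image satisfies $\omega_{2j}(\varphi H)\geq\omega_{2j}(H)+j\kappa/2$.

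Since $\calE$ is complete and discretely valued, $V_{2j}$ has an orthogonal basis $(e_a)$ whose first $q_j$ members span this image. Write $\varphi e_a=\sum_b m_{ab}e_b$. Then $g(m_{ab})\geq\omega_{2j}(e_a)-\omega_{2j}(e_b)$ for all $a,b$, and for $a\leq q_j$ we may add $j\kappa/2$ to the right side. Expanding the determinant gives
$$g(\det(m_{ab}))\geq q_j\,j\kappa/2.$$
On the other hand, $V_{2j}$ is a quotient of $(L\otimes\calE)^{\otimes2j}$, so $g(\det(m_{ab}))\leq2jcd\,q_{2j}$. The proposition follows from \eqref{eq:double}.
\end{proof}

\section{Uniform Manin--Mumford}
We first show that unlikely points do not cluster.

\begin{lemma}\label{lem:cluster}
For every $\delta>0$ there is $N(\delta)$ such that, for all $s$, $y$, $Z$ as in Theorem \ref{thm:main} and every unlikely point $x_0$, the residue disc of $x_0$ contains at most $N(\delta)$ unlikely points $x$ with $v(z(x)-z(x_0))\geq\delta$.
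\end{lemma}
\begin{proof}
We claim that one of the equations of $Z$ does not vanish identically along $y$ near $x_0$. Suppose otherwise. Let $A'$ be the $C$-algebra generated by $A_0$ in the ring of germs of analytic functions at $x_0$, and view $Z$ as a scheme of finite presentation over $A'$. The germ of $y$ defines a point of the generic fibre of $Z$ which specializes to $(x_0,y(x_0))$. Its residue field has transcendence degree $h(x_0)$ over $\Frac A'$, because extending constants from $E$ to $C$ preserves algebraic independence. Upper semicontinuity of the fibre dimension gives $\dim Z_{x_0}\geq h(x_0)$, a contradiction.

It thus suffices to bound the number of zeros of a nonzero function $f=\sum c_iF_i(y)$ with $c_i\in\calO_C$. Regard the $c_i$ as variables and put $D_j=\partial_z^{[j]}\sum c_iF_i$. By \eqref{eq:taylor}, for a suitable $a$ all the $p^{a+\lfloor\delta j/2\rfloor}D_j$ lie in $A[c][Y]$, and they have bounded degree in $Y$. By Noetherianity they are $A[c]$-linear combinations of those with $j\leq j_0$, for some $j_0$.

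The Taylor coefficients $f_j$ of $f$ at $x_0$ are the values of the $D_j$. Hence $v(f_j)+\delta j/2\geq\min_{i\leq j_0}v(f_i)$. For $j>2j_0$ this gives
$$v(f_j)+\delta j>\min_{i\leq j_0}\big(v(f_i)+\delta i\big).$$
By Weierstrass preparation we may take $N(\delta)=2j_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there are $s_n$, $y_n$, $Z_n$ with at least $n$ unlikely points. We may assume that $[E_n:K]=e$ for all $n$. Each $Z_n$ is defined by $P$ linear combinations of the $F_i$, hence by $P^2$ elements of $C$. We apply Section \ref{sec:seq} with
$$J=P^2+1.$$
Let $\calR_0\subset A^J[1/p]$ be the countable ring generated by the pullbacks, along the $J$ projections, of the entries of $G$, the coefficients of the $F_i$, and all their derivatives in $z$. Choose $\calR$ so that it contains the coefficients of the sequences $\widetilde F$ of Lemma \ref{lem:norm} for all $F\in\calR_0[Y]$.

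\emph{A generic sequence of unlikely tuples.} By Lemma \ref{lem:cluster}, for each $\delta>0$ there are $\delta$-separated sets of at least $n/N(\delta)$ unlikely points in $X_n(\calO_C)$. Enumerate the non-null elements of $\calR$ and apply Lemma \ref{lem:grid} to the product of the first $i$ of them. For almost all $n$, we find a $J$-tuple of unlikely points at which each of these $i$ elements satisfies $v(f_n(x))\leq g(f_n)+1/i$. For each $n$, take the largest $i\leq n$ for which this is possible. This yields a generic sequence $x_n=(x_{n,1},\dots,x_{n,J})$ of tuples of unlikely points. Let $\mathbf y_n$ be the corresponding tuple of special sections.

For almost all $n$ the numbers $h_j=h(x_{n,j})$ are independent of $n$, and so is a choice of $h_j$ algebraically independent coordinates of $y_n$ on the disc of $x_{n,j}$. Put $h=\sum h_j$, and let $Y'$ be the resulting set of $h$ variables among the $Y$.

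\emph{Elimination of the coefficients.} Let $\calK$ be the fraction field of $\calR_0$ modulo the elements that vanish on $X_{s_n}^J$ for almost all $n$. The derivations $\partial_{z_j}$ act on $\calK[Y]$. Applying \eqref{eq:generic} to $\widetilde a$ for $a\in\calR_0$, we see that evaluation at $(x_n)$ embeds $\calK$ in the ultrapower $C^*$. Let $\mathfrak{p}\subset\calK[Y]$ be the prime ideal of the point $(\mathbf y_n(x_n))_n\in(C^*)^\rho$.

After adjoining to $\calK$ the $P^2$ elements of $C^*$ which define the $Z_n$, the $j$-th block of this point lies on a variety of dimension at most $h_j-2$. Therefore
\begin{equation}\label{eq:dim}
\dim\calK[Y]/\mathfrak{p}\leq h-2J+P^2=h-J-1.
\end{equation}

\emph{The auxiliary function.} Let $I_i$ be the space of $F\in\calK[Y]$ of degree at most $d$ such that $\partial_z^\alpha F\in\mathfrak{p}$ for all $|\alpha|<i$. By the Leibniz rule, $I_i$ is a $\calK$-subspace, and $F\mapsto(\partial_z^\alpha F)_{|\alpha|=i}$ embeds $I_i/I_{i+1}$ linearly in a sum of copies of $I_0/I_1$. Put $\kappa=2^{\rho+3}ced+1$. By \eqref{eq:dim},
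$$\dim I_0/I_\kappa\leq\kappa^J\dim I_0/I_1=O(d^{h-1})\qquad(d\to\infty).$$
The polynomials of degree at most $d$ in $Y'$ form a space of dimension at least $d^h/h!$. For large $d$ there is thus a nonzero $F\in\calK[Y']\cap I_\kappa$. Clearing denominators, we take $F\in\calR_0[Y']$.

For almost all $n$, the function $F(\mathbf y_n)$ on the fibre over $s_n$ vanishes to order at least $\kappa$ at $x_n$. It is not identically zero. Indeed, the chosen coordinates are algebraically independent on each factor, and the tensor product over $E_n$ of the rings of functions on the $J$ discs injects into the ring of functions on their product.

By Lemma \ref{lem:norm}, the function $\widetilde F_n(\mathbf y_n|_{s_n^\circ})$ is also nonzero and vanishes to order at least $\kappa$ at $x_n$. Since $\widetilde F\in\calR[Y]$ has degree at most $ed$, this contradicts Proposition \ref{prop:mult}.
\end{proof}

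\section{Iterated integrals and formal groups}

\begin{proof}[Proof of Corollary \ref{cor:kim}]
We may assume $m\geq1$. Indeed, a proper curve is covered by two once-punctured curves containing the base point, and pulling $Z$ back along a surjection of Lie algebras preserves its codimension and degree.

Pointed curves of the given type form a smooth stack of finite type over $W$. Choose a smooth atlas of finite type. Since $k$ is algebraically closed, every $\calO_E$-point of the stack lifts to it. On the universal curve, consider the module $M$ of unipotent paths from the base point to a variable point, modulo the $(n+1)$-st power of the augmentation ideal. It is an algebraic vector bundle with connection and underlies an overconvergent $F$-isocrystal \cite{Laz}. The Frobenius-invariant paths of \cite{Bes} give a special map $y$ on each fibre.

Cover the universal curve by finitely many affine opens whose completions are of kind (b), over affine opens of the atlas on which relative de Rham cohomology is free. On the generic fibre of each, trivialize the path torsor by an algebraic section of $\Fil^0$. This identifies $M$ with the pullback of the truncated enveloping algebra of $\Lie U$. The latter is free, being an iterated extension of tensor powers of the dual of $H^1_{\mathrm{dR}}$. In this trivialization $y$ takes values in $U$ and lifts $j_n$.

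Take for $A_0$ the algebraic functions. Iterated integrals of a basis of $H^1_{\mathrm{dR}}$ are linearly independent over the function field of the curve \cite[Section 1]{Kim}, so $h(x)=\dim U$. The preimage of $Z$ in $U$ has dimension at most $\dim U-2$. Inside the truncated enveloping algebra it is cut out by polynomials over $C$ of degree at most $nd$. We apply Theorem \ref{thm:main}, taking for the $F_i$ all monomials of degree at most $nd$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formal}]
The $p$-power division points of the multiples of $Q$ form an extension of $\mathbb{Q}_p/\mathbb{Z}_p$ by $\calF[p^\infty]$. Its covariant Dieudonn\'e isocrystal is an extension
$$0\to M'\to M\to\mathbf 1\to0,$$
where Frobenius is normalized so that $\mathbb{Q}_p/\mathbb{Z}_p$ gives the unit object. The closed fibre of $M'$ has no slope zero part, so there is a unique special section $y$ lifting $1$.

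Let $Z$ be the locus of vectors which lift $1$ and lie in the Hodge filtration. Its fibres have dimension $\operatorname{rk}M'-\dim\calF\leq\operatorname{rk}M'-2$. If $Q$ is torsion at a point, the extension splits there up to isogeny, and by functoriality the value of $y$ lies in $Z$. It therefore suffices to show that $y$ has transcendence degree $\operatorname{rk}M'$ over $\Frac\calO_E[[z]]$ on each fibre. By Taylor expansion along $S$, we may restrict everything to the fibre $s=0$.

Work over $\Frac W[[z]]$. Each summand $M_i'$ attached to $\calF_i$ is a simple $F$-isocrystal, since a subobject specializes at $z=0$ to a subobject of the same rank. As $\varphi^*M_i'\cong M_i'$, comparison of lengths shows that $\varphi^*$ takes irreducible subquotients of the underlying differential module to irreducible ones. Its socle is thus stable under Frobenius, and $M'$ is semisimple as a differential module.

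Let $M''\subset M'$ be the smallest differential submodule modulo which the extension splits. By \cite[Theorem 2.1]{BS}, the differential Galois group of $M$ contains the translations by all horizontal sections of $M''$. So it suffices to prove that $M''=M'$.

By minimality, $M''$ is stable under Frobenius. If it were proper, it would be killed by a nonzero morphism of $F$-isocrystals $M'\to M_i'$. The Dieudonn\'e functor over $k[[z]]$ is fully faithful \cite{dJ}, so a multiple of this morphism comes from a nonzero homomorphism $f:\calF\to\calF_i$ over $k[[z]]$. The extension attached to $f(Q)$ then has a horizontal splitting. It has no poles in the disc, because the connection is regular there. It can be made Frobenius-invariant, because Frobenius minus the identity is surjective on every isocrystal over $k$.

By full faithfulness again, some $[p^a]f(Q)$ is infinitely $p$-divisible in $\calF_i(k[[z]])$. Since $[p]$ is injective on this group and raises the $z$-adic order, $f(Q)=0$. This contradicts the hypothesis.
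\end{proof}

\section{Some Remarks}
The codimension in Theorem \ref{thm:main} cannot be lowered. For $y=(1,\log(1+z))$ one has $h=1$, and $y$ takes the value $(1,0)$ at every torsion point of the formal multiplicative group.

The proof uses an ultrafilter and gives no value for $N$. It has two further limitations. Bounded ramification of $s$ is needed for Lemma \ref{lem:norm}, where the norm multiplies degrees by $e$. The restriction to curves is needed for Lemma \ref{lem:cluster}; in particular we do not settle \cite[Question 3.1]{Ser}, which concerns subschemes of any dimension. In view of \cite{Kuh}, it is natural to ask:

\begin{question}
Can the bound in Theorem \ref{thm:main} be chosen independently of $e$? Can the bound in Corollary \ref{cor:kim} be chosen independently of $p$ as well?
\end{question}

\end{document}
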